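\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{rem}[thm]{Remark}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\title[Relaxation to Round Droplets]{Complete Asymptotics and Exact Linearization for a Viscous Droplet Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relaxation of a viscous droplet with contact line speed $F(|\nabla u|)$ to a round equilibrium is described to all orders and in every dimension. Each nearby solution has a full asymptotic expansion and is determined by it. The flow is linearizable if and only if the substrate is two-dimensional and $F(s)$ is a multiple of $s-1$ or of $s-1/s$. In these two cases the expansions converge, and relaxing droplets are classified by one holomorphic germ and one real number.
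\end{abstract}

\maketitle

\section{Introduction}
Following Greenspan \cite{Gr78}, a small and very viscous droplet on a homogeneous substrate is modeled by its wetted region $\Omega(t)\subset\mathbb{R}^n$ and its height $u$, subject to
\begin{equation}\label{deq}\begin{cases}
-\Delta u=\lambda(t)&\text{in }\Omega(t),\\
u=0&\text{on }\Gamma(t)=\partial\Omega(t),\\
\int_{\Omega(t)}u\,dx=V_0,&\\
V=F(|\nabla u|)&\text{on }\Gamma(t).
\end{cases}\end{equation}
Here $V$ is the outward normal speed of the contact line and $n\geq2$, the physical case being $n=2$. It is assumed throughout that
$$
F\text{ is real analytic near }1,\qquad F(1)=0,\qquad F'(1)>0.
$$
Common choices are $s-1$, $s^2-1$, and $s^3-1$. By Serrin's theorem \cite{Se71}, the smooth connected equilibria are the balls of one radius $r_e$. Guidotti \cite[Theorem 5.2]{G15} proved for $n=2$ that a curve which is close to an equilibrium circle in the little H\"older space $h^{2+\alpha}$ converges exponentially fast to a translate of that circle.

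This paper replaces the exponential bound by a complete description. Put $\omega=F'(1)/r_e$. In every dimension, the deviation of a nearby solution from its limit has an asymptotic expansion
\begin{equation}\label{series}
\sum_{j\geq1}p_j(t,x)\,e^{-j\omega t}
\end{equation}
with polynomial coefficients, and the expansion determines the solution (Theorem \ref{stab}). The rate $\omega$ is optimal, and two different shapes always approach each other at an exact rate $j\omega$.

All decay rates are multiples of $\omega$, so there are infinitely many resonances, and powers of $t$ are to be expected in \eqref{series}. The main result, Theorem \ref{main}, is that all of them cancel precisely when
$$
n=2\qquad\text{and}\qquad F(s)=c\,(s-1)\quad\text{or}\quad F(s)=c\,(s-1/s).
$$
The first of these is Greenspan's original law. In these two cases, and in no other, the nonlinear flow is linear in suitable analytic coordinates, and every nearby solution is eventually a convergent power series in $e^{-\omega t}$. The range of the coordinates is then found as well. Solutions that relax to a disk correspond bijectively to pairs consisting of a holomorphic germ and a real number (Theorem \ref{class}).

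Earlier work on \eqref{deq} includes classical local well-posedness \cite{EG15}, convergence modulo translations of weak solutions that satisfy a reflection condition \cite{FK14}, and exponential convergence in measure of solutions assumed to stay uniformly regular \cite{F18}. The last two results allow large data, but do not describe how the limit is approached. Expansions like \eqref{series}, and the use of their resonant coefficients as coordinates, are due to Foias and Saut \cite{FS87} for the Navier--Stokes equations. The survey \cite{FHS} discusses the questions of convergence and range in that setting. For mean curvature flow, superexponential convergence to a sphere was excluded by Strehlke \cite{St}. The corresponding step is carried out here with the Phragm\'en--Lindel\"of argument that Il'yashenko \cite{I91} used for Dulac series. The two exceptional laws and the resulting classification appear to be new.

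The paper is organized as follows. Section 2 introduces the coordinates and Section 3 derives the expansions. The resonances are computed in Section 4. Section 5 classifies the solutions for the two exceptional laws.

\section{Setup}
The equilibrium radius is given by $r_e^{n+1}=(n+2)V_0/|\mathbb{B}|$, where $\mathbb{B}$ is the unit ball. From now on $x$ and $u$ are measured in units of $r_e$ and $t$ in units of $1/\omega$, so that
$$
r_e=1,\qquad F'(1)=1.
$$
Let $\mathbb{S}=\partial\mathbb{B}$ and let $\langle\cdot\rangle$ be the mean over $\mathbb{S}$. The space $\mathcal{Y}_k$ of complex spherical harmonics of degree $k$ is identified with that of homogeneous harmonic polynomials. Define
$$
A=k-1\ \text{ on }\mathcal{Y}_k\quad(k\geq1),\qquad A=n+1\ \text{ on }\mathcal{Y}_0,
$$
and let $\pi_j$ be the orthogonal projection onto $E_j=\ker(A-j)$. Thus $E_j=\mathcal{Y}_{j+1}$, except that $E_{n+1}=\mathcal{Y}_{n+2}\oplus\mathcal{Y}_0$.

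Fix $r>(n+1)/2$. Let $X$ be the subspace of the Besov space $B^r_{2,\infty}(\mathbb{S})\subset C^1(\mathbb{S})$ orthogonal to $\mathcal{Y}_1$, with the norm
$$
\|\rho\|=\sup_{i\geq0}\,2^{ir}\Big\|\sum_{2^i\leq j<2^{i+1}}\pi_j\rho\Big\|_{L^2}.
$$
The space $X'$ is defined in the same way with $r-1$ in place of $r$. As in \cite{G15}, location and shape are separated by writing
$$
\Gamma=v+\Gamma_\rho,\qquad\Gamma_\rho=\{(1+\rho(x))x\,|\,x\in\mathbb{S}\},\qquad v\in\mathbb{R}^n,\ \rho\in X.
$$
Every hypersurface that is $C^k$-close to a unit sphere, for an integer $k\geq r$, has this form with small $\rho$. This follows from the implicit function theorem, applied to $v\mapsto\pi_0\rho$.

\begin{lem}\label{setup}
For small $\rho$, problem \eqref{deq} takes the form
\begin{equation}\label{red}
\dot\rho+A\rho=\mathcal{N}(\rho),\qquad\dot v=\mathcal{B}(\rho).
\end{equation}
The maps $\mathcal{N}:X\to X'$ and $\mathcal{B}:X\to\mathbb{C}^n$ are holomorphic near $0$, vanish there to second order, and commute with $O(n)$. The $i$-linear Taylor coefficient of $\mathcal{N}$ maps polynomials of degrees $k_1,\dots,k_i$ to a polynomial of degree at most $k_1+\dots+k_i$.
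\end{lem}
\begin{proof}
The velocity law reads
\begin{equation}\label{kin}
\dot\rho+\dot v\cdot\Big(x-\frac{\nabla\rho}{1+\rho}\Big)=G(\rho):=\Big(1+\frac{|\nabla\rho|^2}{(1+\rho)^2}\Big)^{1/2}F(|\nabla u|).
\end{equation}
Recall that $B^a_{2,\infty}$ is a Banach algebra when $a$ exceeds half the dimension, and that for $a>1/2$ the trace maps $B^a_{2,\infty}(\mathbb{B})$ to $B^{a-1/2}_{2,\infty}(\mathbb{S})$; see \cite{T83}. Extend $\rho$ harmonically and pull $u/\lambda$ back to $\mathbb{B}$ by $x\mapsto v+(1+\rho(x))x$. The result solves
$$
-\operatorname{div}(M_\rho\nabla U)=J_\rho\ \text{ in }\mathbb{B},\qquad U=0\ \text{ on }\mathbb{S},
$$
where $M_0=I$, $J_0=1$, and $M_\rho,J_\rho\in B^{r-1/2}_{2,\infty}(\mathbb{B})$ are holomorphic in $\rho$. By interpolation between Sobolev spaces, the Laplacian is an isomorphism from $B^{r+1/2}_{2,\infty}\cap H^1_0$ to $B^{r-3/2}_{2,\infty}$. Hence $U$, $\lambda=V_0/\int UJ_\rho$, and the trace of $\nabla U$ are holomorphic in $\rho$. So is $G(\rho)$, with values in the algebra $B^{r-1}_{2,\infty}(\mathbb{S})$.

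For $\rho=\epsilon Y$ with $Y\in\mathcal{Y}_k$ and $v=0$ one has, to first order in $\epsilon$,
$$
u=\frac{\lambda}{2n}(1+2\epsilon Y-|x|^2),\quad\frac\lambda n=1-(n+2)\epsilon\langle Y\rangle,\quad|\nabla u|\big|_{\Gamma}=\frac\lambda n\big(1-(k-1)\epsilon Y\big).
$$
Thus $DG(0)=-A$. The $\mathcal{Y}_1$-component of \eqref{kin} can be solved for $\dot v$, and \eqref{red} follows.

Finally, the values of the Taylor coefficient on polynomials of the given degrees span a finite-dimensional $O(n)$-invariant space. Rotations of the $(x_1,x_2)$-plane act on it with frequencies at most $k_1+\dots+k_i$, whereas $\mathcal{Y}_k$ contains the frequency $k$.
\end{proof}

\begin{rem}
The radius $R$ of an evolving ball satisfies $\dot R=F(R^{-n-1})$, which confirms the value of $A$ on $\mathcal{Y}_0$. For $n=2$ the constants therefore belong to the third nonzero eigenvalue. In the first arXiv version of \cite{G15} they are listed with the first.
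\end{rem}

\section{Stability Analysis}
Solutions of \eqref{red} are understood in the sense of Duhamel's formula. For $0<\beta<\pi/2$ let $\Sigma_\beta=\{t\in\mathbb{C}\,|\,|\arg t|<\beta\}$.

\begin{lem}\label{sector}
There is $\varepsilon_0>0$, independent of $\beta$, with the following property. If $\|\rho_0\|<4\varepsilon_0\cos\beta$, then \eqref{red} has a solution with $\rho(0)=\rho_0$ which is holomorphic in $t\in\Sigma_\beta$ and in $\rho_0$, and
$$
\|\rho(t)\|\leq2\|\rho_0\|e^{-\re t}.
$$
For real $t$ it is the only solution that stays small in $X$. It is smooth for $t>0$, and $\|\rho(t)\|_{C^k}\leq C_k\|\rho_0\|e^{-t}$ for $t\geq1$ and all $k$.
\end{lem}
\begin{proof}
Suppose that $\|f(t)\|_{X'}\leq e^{-\theta\re t}$ on $\Sigma_\beta$ and that $\pi_jf=0$ for $j<J$, where $J\geq1$. Integrating along the ray and estimating each dyadic block separately gives
$$
\Big\|\int_0^te^{-(t-\tau)A}f(\tau)\,d\tau\Big\|\leq\sup_{i\geq0}\frac{2^i}{\cos\beta}\int_0^{\re t}e^{-\max(2^i,J)(\re t-\tau)-\theta\tau}\,d\tau.
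$$
The right-hand side is at most
\begin{equation}\label{duh}
\frac{2e^{-\re t}}{\cos\beta}\ \text{ if }\theta=2,\qquad\frac{J}{J-\theta}\,\frac{e^{-\theta\re t}}{\cos\beta}\ \text{ if }0\leq\theta<J.
\end{equation}
Moreover,
\begin{equation}\label{lip}
\|\mathcal{N}(\rho)-\mathcal{N}(\tilde\rho)\|_{X'}\leq C(\|\rho\|+\|\tilde\rho\|)\|\rho-\tilde\rho\|.
\end{equation}
By the first bound in \eqref{duh}, Duhamel's map has Lipschitz constant at most $32C\varepsilon_0$ on the holomorphic functions with $\sup e^{\re t}\|\rho(t)\|\leq2\|\rho_0\|$. For small $\varepsilon_0$ it is a contraction of this set, which gives existence and holomorphic dependence. The second bound, with $\theta=0$, gives uniqueness.

Smoothness follows from Angenent's parameter trick \cite{A90}. Regard $\Xi\in\mathfrak{so}(n)$ as a first order operator $X\to X'$. Then $\rho(t)\circ e^{t\Xi}$ solves the equation with $\mathcal{N}+\Xi$ in place of $\mathcal{N}$. By \eqref{duh} with $\theta=0$, that equation is solved by contraction for all small complex $\Xi$. Its solution is holomorphic in $\Xi$ and bounded by $2\|\rho_0\|$. Cauchy's estimates show that $\rho(t)$ is smooth for $t>0$ and that $\|\rho(1)\|_{C^k}\leq C_k\|\rho_0\|$. It remains to restart at time $t-1$.
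\end{proof}

Inserting $\sum_{j\geq1}p_j(t)e^{-jt}$ into \eqref{red} leads to
\begin{equation}\label{rec}
p_j'+(A-j)p_j=f_j,
\end{equation}
where $f_j$ is a polynomial in $p_1,\dots,p_{j-1}$ and $f_1=0$. If $f_j$ is a polynomial in $t$, then \eqref{rec} has exactly one polynomial solution with a prescribed value of
$$
a_j:=\pi_jp_j(0)\in E_j.
$$
By Lemma \ref{setup} and induction, $p_j$ is a polynomial of degree at most $2j$ in $x$.

\begin{lem}\label{expansion}
For $\|\rho_0\|<2\varepsilon_0$ there are polynomial solutions $p_j$ of \eqref{rec}, holomorphic in $\rho_0$, such that for every $J\geq0$
$$
R_J(t):=\rho(t)-\sum_{j=1}^Jp_j(t)e^{-jt}=O\big(e^{-(J+1/2)\re t}\big)\quad\text{in }X,
$$
uniformly in $\rho_0$ and $t\in\Sigma_{\pi/3}$.
\end{lem}
\begin{proof}
The case $J=0$ is contained in Lemma \ref{sector}. Assume the claim for $J-1$. Since $|t|\leq2\re t$, Taylor's formula and \eqref{lip} give
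$$
\mathcal{N}(\rho)=\sum_{j\leq J}f_je^{-jt}+O\big(e^{-(J+1/2)\re t}\big)\quad\text{in }X'.
$$
Provisionally let $p_J$ be the solution of \eqref{rec} with $a_J=0$. Then $R_J'+AR_J$ is of the size of this error term. By \eqref{duh}, the part of $R_J$ on which $A\geq J+1$ satisfies the claimed bound. For $j\leq J$, the function $e^{jt}\pi_jR_J$ has derivative $O(e^{-(J+1/2-j)\re t})$ and so approaches a limit at that rate. For $j<J$ the limit is zero by the induction hypothesis. For $j=J$ it is holomorphic in $\rho_0$, and adding it to $p_J$ completes the step.
\end{proof}

Let $\|\rho_0\|<\varepsilon_0$. At a time $T>0$, Lemma \ref{sector} can be applied with $\cos\beta=e^{-T}/2$, and then $\tan\beta\geq e^T$. The extensions to the sectors $T+\Sigma_\beta$ agree on overlaps, since these are convex and contain a real half-line. Taking $T=\re t-1$ shows that $\rho$ is bounded and holomorphic on
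$$
\mathcal{D}=\{t\,|\,\re t>1,\ |\operatorname{Im}t|<e^{\re t-1}\}.
$$

\begin{lem}\label{PL}
Let $f$ be bounded and holomorphic on $T+\mathcal{D}$ for some $T\in\mathbb{R}$, with values in a Banach space. If $f(t)=O(e^{-Jt})$ as $t\to+\infty$ for every $J$, then $f=0$.
\end{lem}
\begin{proof}
It suffices to treat scalar $f$. On $\re\tau\geq0$ one has $\re\sqrt{1+\tau}\geq\sqrt{|1+\tau|/2}$. Therefore $g(\tau)=f(T'+\tau+\sqrt{1+\tau})$ is defined and bounded on this half-plane if $T'$ is large. The function $e^{J\tau}g(\tau)$ is of exponential type and is bounded on the imaginary axis and on the positive real axis. The Phragm\'en--Lindel\"of principle, applied to the two quadrants and then to the half-plane, gives $|e^{J\tau}g(\tau)|\leq\sup|g|$. Now let $J\to\infty$.
\end{proof}

\begin{thm}\label{stab}
Let $n\geq2$ and let $\mathcal{V}$ be the set of real $\rho_0\in X$ with $\|\rho_0\|<\varepsilon_0$.

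{\bf(a)} For $\rho_0\in\mathcal{V}$, the solution $\Gamma(t)=v(t)+\Gamma_{\rho(t)}$ of \eqref{deq} is global and is smooth for $t>0$. It satisfies $\|\rho(t)\|\leq2\|\rho_0\|e^{-t}$, and $v(t)$ has a limit $v_\infty$.

{\bf(b)} For all $J$ and $k$,
$$
\rho(t)=\sum_{j=1}^Jp_j(t)e^{-jt}+O\big(e^{-(J+1/2)t}\big)\quad\text{in }C^k(\mathbb{S})\text{ as }t\to\infty.
$$
The difference $v(t)-v_\infty$ has an expansion $\sum_jv_j(t)e^{-jt}$ of the same kind.

{\bf(c)} The maps $a_j:\mathcal{V}\to E_j$ are analytic, $Da_j(0)=\pi_j$, and $\rho_0\mapsto(a_j)_{j\geq1}$ is injective. If $j$ is the first index at which the sequences of two solutions differ, then
$$
e^{jt}\big(\rho(t)-\tilde\rho(t)\big)\longrightarrow a_j-\tilde a_j\neq0\quad\text{in }C^\infty(\mathbb{S}).
$$
Every $j\geq1$ occurs, and $a_1\neq0$ on an open dense subset of $\mathcal{V}$.
\end{thm}
\begin{proof}
Part (a) follows from Lemma \ref{sector} and $\dot v=\mathcal{B}(\rho)$. The remainders $R_J$ are bounded in every $C^k$ for $t\geq1$, and $J$ is arbitrary in Lemma \ref{expansion}. Interpolation therefore gives (b) for $\rho$. Integrating $\mathcal{B}(\rho)$ from $\infty$ gives it for $v$.

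The derivative of $\rho(t)$ at $\rho_0=0$ is $e^{-tA}$. By Cauchy's estimate the expansion may be differentiated in $\rho_0$, so $Da_j(0)=\pi_j$. Two solutions with the same $a_j$ have the same $p_j$. They agree on $\mathcal{D}$ by Lemma \ref{PL}, for all $t>0$ by analyticity, and at $t=0$ by continuity in $X'$. If $j$ is the first index with $a_j\neq\tilde a_j$, then $p_j-\tilde p_j=a_j-\tilde a_j$ by \eqref{rec}. The last claim holds because $(a_1,\dots,a_j)$ is analytic and is a submersion at $0$.
\end{proof}

For $n=r=2$, parts (a) and (b) contain the stability theorem of \cite{G15}.

\section{Resonances}
Translate so that $v_\infty=0$, put $\ell=\lambda/n$, and write
$$
u=\tfrac\ell2\Psi,\qquad\Psi=1+\psi-|x|^2,\qquad\Delta\psi=0.
$$
Let $s=|\nabla\Psi|/2$ on $\Gamma$ and let $\mathcal{P}$ denote harmonic extension from $\Gamma$. Then \eqref{deq} becomes
\begin{equation}\label{formal}
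\begin{gathered}
\partial_t\psi=\mathcal{P}\big[2sF(\ell s)\big],\qquad s^2=1+\psi-x\cdot\nabla\psi+\tfrac14\nabla\psi\cdot\nabla\psi,\\
\ell^{-1}=\int_\Omega\Psi\,dx\Big/\int_{\mathbb{B}}(1-|x|^2)\,dx.
\end{gathered}
\end{equation}
With $q=e^{-t}$, these equations make sense for formal series $\psi=\sum_{j\geq1}q^j\psi_j(t,x)$ whose coefficients are complex polynomials, harmonic in $x$. Indeed, $\ell$ is given by its Taylor series in $\psi$. The operator $\mathcal{P}$ is computed by decomposing into terms $|x|^{2e}Y$ with $Y$ harmonic, replacing $|x|^2$ by $1+\psi$, and repeating. At order $j$ one finds
$$
\partial_t\psi_j+(A-j)\psi_j=g_j(\psi_1,\dots,\psi_{j-1}).
$$
Formal solutions thus correspond bijectively to their \emph{data} $\alpha_j=\pi_j\psi_j|_{t=0}\in E_j$, and the correspondence commutes with $O(n)$. The coefficient $\psi_j$ is a polynomial in the data, homogeneous of weight $j$ if $\alpha_i$ has weight $i$.

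A series will be called \emph{pure} if its coefficients do not depend on $t$. If $\psi_1,\dots,\psi_{j-1}$ do not depend on $t$, then
\begin{equation}\label{secular}
\psi_j=\psi_j|_{t=0}+t\,\pi_jg_j.
\end{equation}

\begin{lem}\label{transfer}
The expansion of $\rho$ is pure for all $\rho_0\in\mathcal{V}$ if and only if all complex formal solutions of \eqref{formal} are pure.
\end{lem}
\begin{proof}
At order $j$, the condition $\Psi(v+(1+\rho)x)=0$ on $\mathbb{S}$ reads
$$
\psi_j=2p_j+2v_j\cdot x+(\text{terms involving lower orders only}).
$$
It determines the series $\psi$ from the expansion of $(v,\rho)$, and conversely, and it preserves purity. The expansion of $v$ is pure whenever that of $\rho$ is.

The truncation of $\Psi$ at order $J$ has Laplacian $-2n$. Its values on $\Gamma(t)$, and their derivatives in space and time, are $O(e^{-Jt})$. By Schauder's estimate it differs from $2u/\ell$ by $O(e^{-Jt})$ in $C^2(\overline{\Omega(t)})$. Hence $\psi$ is a formal solution, and $\alpha_j-2a_j$ is a polynomial in $a_1,\dots,a_{j-1}$. By Theorem \ref{stab}(c), the tuples $(\alpha_1,\dots,\alpha_j)$ obtained in this way fill a real neighborhood of $0$. A polynomial that vanishes there vanishes identically.
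\end{proof}

Let now $n=2$. Put $z=x_1+ix_2$ and $w=x_1-ix_2$, and write $\psi=\psi^0+H(z)+K(w)$ with $H(0)=K(0)=0$. On the curve $\Psi=0$ set
$$
P=w-H'(z),\qquad Q=z-K'(w),\qquad s=\sqrt{PQ},\qquad\nu=Q/s.
$$
For a real curve, $\nu$ is the unit normal. Differentiating $\Psi=0$ turns the velocity law into
\begin{equation}\label{contact}
P\,dz+Q\,dw=2sF(\ell s)\,dt.
\end{equation}
Any quantity $y=z+O(q)$ can serve as a parameter on the formal curve. All the functions above then lie in $\mathbb{C}[t,y,y^{-1}][[q]]$. Write $D=y\partial_y$, and let $\partial_t$ be taken at fixed $y$, with $\partial_tq=-q$.

For $y=\nu$, consider the support function $\sigma=\frac12(z/\nu+\nu w)$. By \eqref{contact},
$$
d\sigma=F(\ell s)\,dt+\tfrac12(\nu w-z/\nu)\,d\nu/\nu.
$$
Consequently
\begin{equation}\label{support}
\partial_t\sigma=F(\ell s),\qquad s=\sigma-D\sigma-\frac{K'(w)}\nu,\qquad w=\frac{\sigma+D\sigma}\nu.
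\end{equation}

\begin{prop}\label{suff}
If $n=2$ and $F(s)=s-1$ or $F(s)=\frac12(s-1/s)$, then every formal solution is pure.
\end{prop}
\begin{proof}
For the first law take $y=\nu$ and apply $\nu^{-1}(1+D)$ to $\partial_t\sigma=\ell s-1$. For the second take $y=z$, so that \eqref{contact} gives $P=-Q\partial_zw$ and $Q\partial_tw=\ell PQ-1/\ell$. In both cases
\begin{equation}\label{weq}
\partial_tw+\ell\Big(1+\frac{\mathsf a}y\Big)Dw=-\frac{\mathsf b}y,
\end{equation}
where, respectively,
$$
\mathsf a=\frac{K''(w)}y,\quad\mathsf b=1\qquad\text{and}\qquad\mathsf a=-K'(w),\quad\mathsf b=\frac1{\ell\,(1-K'(w)/y)}.
$$
Write $w=\sum_{j\geq0}q^jw_j$, with $w_0=1/y$. The key fact is that $w_j$ contains no power of $y$ above $y^j$, and that the coefficient $W_j$ of $y^j$ is independent of $t$. To prove it, rewrite \eqref{weq} as
\begin{equation}\label{wrec}
(\partial_t+D)w=(1-\ell)Dw-y^{-1}(\ell\,\mathsf a\,Dw+\mathsf b).
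\end{equation}
Since $1-\ell$ and $K$ are $O(q)$, the coefficient of $q^j$ on the right involves $w_i$ only for $i<j$. By induction it contains no power above $y^{j-1}$. For $k\geq j$, the coefficient $c(t)$ of $y^k$ in $w_j$ therefore satisfies $c'+(k-j)c=0$. Being a polynomial, it vanishes if $k>j$ and is constant if $k=j$.

Next, up to terms involving only $\psi_1,\dots,\psi_{j-1}$,
\begin{equation}\label{triang}
w_j=\frac{(1+D)\psi_j(y,1/y)}{2y}\ \text{ if }y=\nu,\qquad w_j=\frac{\psi_j(y,1/y)}y\ \text{ if }y=z.
\end{equation}
This follows from $1+\psi=zw$, where $zw=\sigma^2-(D\sigma)^2$ in the first case.

Suppose that $\psi_1,\dots,\psi_{j-1}$ do not depend on $t$. Since $W_j$ is constant, \eqref{secular} and \eqref{triang} show that $\pi_jg_j$ has no $z^{j+1}$ term. Exchanging $z$ and $w$ shows that it has no $w^{j+1}$ term. Only the constant term for $j=3$ remains. It is a rotation invariant polynomial of weight $3$ in $\alpha_1$ and $\alpha_2$, which have frequencies $\pm2$ and $\pm3$. Since $\pm2\pm2\pm2\neq0$ and $\pm2\pm3\neq0$, it vanishes too.
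\end{proof}

\begin{prop}\label{nec}
If $n=2$ and every formal solution is pure, then $F(s)=s-1$ or $F(s)=\frac12(s-1/s)$ near $s=1$.
\end{prop}
\begin{proof}
Fix $2\leq m<M$ and take the data $\alpha z^M$ and $\epsilon w^m$, with $\alpha\neq0$ and all other data zero. By homogeneity and rotation invariance, $\alpha^i\epsilon^l$ occurs in $\psi$ and $\sigma$ only with frequency $iM-lm$ and at order $i(M-1)+l(m-1)$. It occurs in $\ell$ only if $iM=lm$. Hence
$$
\ell=1\quad\text{and}\quad K=\epsilon q^{m-1}w^m\qquad\text{modulo }\epsilon^2.
$$

First let $\epsilon=0$. Then $\sigma$ and $s=\sigma-D\sigma$ are power series in $q^{M-1}\nu^M$. Write $F$ and $F'$ for the values at $s$. By \eqref{support}, the derivation $L=\partial_t+F'D$ satisfies
$$
Ls=F,\qquad L\nu=F'\nu,\qquad L(D\sigma)=F'D\sigma.
$$
Let $\xi=\xi(s)=s-1+\cdots$ be the analytic solution of $F\,d\xi/ds=\xi$, and put $\eta=\nu\xi/F$. Then $L\xi=\xi$ and $L\eta=\eta$. With $\eta$ as the parameter, $L$ is diagonal on pure series:
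\begin{equation}\label{diag}
L(q^j\eta^k)=(k-j)q^j\eta^k.
\end{equation}
Both $\xi$ and $2\eta D\sigma/\nu$ are power series in $q^{M-1}\eta^M$ and satisfy $Lf=f$. They are therefore multiples of $q^{M-1}\eta^M$. Comparing first order terms gives $\xi\neq0$ and $2\eta D\sigma/\nu=-\kappa\xi$ with $\kappa=2M/(M-1)$. Thus
$$
w=\frac{s+2D\sigma}\nu=\frac\xi\eta\Big(\frac sF-\kappa\Big).
$$

Now let $\sigma^1=\partial_\epsilon\sigma|_{\epsilon=0}$. Differentiating \eqref{support} yields
$$
L\frac{\sigma^1}\nu=-\frac{mF'q^{m-1}w^{m-1}}{\nu^2}=-m(q\xi)^{m-1}\Big(\frac\xi\eta\Big)^{m+1}\xi^{1-m}\,\frac{F'}{F^2}\Big(\frac sF-\kappa\Big)^{m-1}.
$$
The monomials $q\xi$ and $\xi/\eta$ lie in $\ker L$. As $\sigma^1$ is pure, \eqref{diag} shows that the right-hand side has no term in $\ker L$. So the coefficient of $\xi^{m-1}$ in the Laurent series of $F'F^{-2}(s/F-\kappa)^{m-1}$ vanishes. This holds for infinitely many $\kappa$, hence for all $\kappa$. Taking the coefficients of $\kappa^{m-1}$ and $\kappa^{m-2}$, for every $m\geq2$, shows that
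$$
F'/F^2\quad\text{and}\quad sF'/F^3\quad\text{are polynomials in }1/\xi.
$$
Since $\xi\frac d{d\xi}F^{-2}=-2F'/F^2$, it follows that $F^{-2}=\xi^{-2}(1+B_1\xi+B_2\xi^2)$ for some constants $B_1,B_2$. Therefore
$$
\frac{ds}{d\xi}=\frac F\xi=(1+B_1\xi+B_2\xi^2)^{-1/2}.
$$
Also, $s/F$ is a rational function of $\xi$, and hence so is $s^2$. The derivative of an algebraic function has no term $1/\xi$ in its expansion at infinity, so $B_2=0$. If $B_1=0$, then $F=\xi=s-1$. Otherwise
$$
s=1-\frac2{B_1}+\frac2{B_1}\sqrt{1+B_1\xi},
$$
and $s^2$ is rational only for $B_1=2$. Then $s^2=1+2\xi$ and $F=\xi/s=\frac12(s-1/s)$.
\end{proof}

\begin{prop}\label{high}
If $n\geq3$, then for every $F$ some formal solution is not pure.
\end{prop}
\begin{proof}
Suppose that all formal solutions are pure, so that always $\pi_jg_j=0$. Put $N=n/2$ and $\delta=\ell^2s^2-1$. There are real numbers $b$ and $c$ with
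$$
2sF(\ell s)=\ell^{-1}(\delta+b\delta^2+c\delta^3+\cdots).
$$
Three elementary formulas are needed. For $Y\in\mathcal{Y}_k$,
\begin{align}
\Delta(|x|^{2e}Y)&=4e(e+k+N-1)|x|^{2e-2}Y,\label{lap}\\
\mathcal{P}(|x|^{2e}Y)&=Y+e\psi Y+O(\psi^2)\quad\text{on }\mathbb{S}.\label{ext}
\end{align}
The term of degree $i$ in the Taylor series of $\int_\Omega\Psi$ is $\frac1{i!}\partial_R^i\int(R-|x|^2)_+\psi^i\,dx$ at $R=1$. Evaluating it in polar coordinates gives
\begin{equation}\label{vol}
\ell^{-1}=1+(N+1)\langle\psi\rangle+N(N+1)\Big\langle\frac{\psi^2}2+\big(N-1+\tfrac12x\cdot\nabla\big)\frac{\psi^3}6\Big\rangle+O(\psi^4).
\end{equation}

\emph{Step 1: a cubic resonance.} For $m\geq1$ take the single datum $h=x_3z^m\in E_m$, where $z=x_1+ix_2$. Invariance under rotations of the $z$-plane gives $\ell=1$. Set
$$
S=\tfrac14\nabla h\cdot\nabla h=\tfrac14z^{2m},\quad\mu=\frac2{N+2m},\quad Y=h^2-\mu|x|^2S,\quad\tau=\mu(2N+3m-1).
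$$
The polynomials $S$, $Y$, and $hS$ are harmonic, $\nabla h\cdot\nabla S=0$, and $\nabla h\cdot\nabla Y=2\tau hS$. One has $\delta=-mhq^m+\delta_2q^{2m}+\cdots$ and $g_{2m}=S+bm^2(Y+\mu S)$. Hence
\begin{align*}
\psi_{2m}&=bm^2Y-(1+bm^2\mu)S,\\
\delta_2&=-(2m+1)bm^2Y+\big(2m+(2m-1)bm^2\mu\big)S.
\end{align*}
On $\mathbb{S}$,
$$
g_{3m}=\tfrac12\nabla h\cdot\nabla\psi_{2m}-2bm\,h\delta_2-cm^3h^3+bm^2\mu\,hS,
$$
where the last term is the correction \eqref{ext} for $bm^2h^2$. By \eqref{lap}, the $\mathcal{Y}_{3m+1}$-components of $hY$ and $h^3$ are $\tau hS/(N+3m+1)$ and $6hS/(N+3m+1)$. Collecting terms,
$$
\pi_{3m}g_{3m}=-\frac{m^3\mu\,hS}{N+3m+1}\Big[b(N+3m+1)+3c(N+2m)-2b^2\big(3N+2m(N+1)\big)\Big].
$$
The bracket vanishes for all $m$, which means that
\begin{equation}\label{bc}
6c=4(N+1)b^2-3b,\qquad(N-2)\,b\,(4Nb-1)=0.
\end{equation}
In particular $b\geq0$ unless $n=4$.

\emph{Step 2: odd $n$.} Let $\psi=\sum_{k\geq1}Y_k$ with $Y_k\in\mathcal{Y}_k$. By \eqref{lap} and \eqref{vol}, the quadratic part of $\mathcal{P}[2sF(\ell s)]$ has mean $\sum_kd_k\langle Y_k^2\rangle$, where
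$$
d_k=\tfrac12k(k+N-1)-N(N+1)+b(k-1)^2.
$$
For odd $n$ take a single real datum $0\neq h\in\mathcal{Y}_k$ with $2(k-1)=n+1$. Then
$$
\langle g_{n+1}\rangle=\big(\tfrac38(n+1)+b(k-1)^2\big)\langle h^2\rangle>0.
$$
This is a contradiction, because $E_{n+1}$ contains the constants.

\emph{Step 3: even $n$.} Take the data $\epsilon_1h_1$ and $\epsilon_2h_2+\epsilon_3h_3$ with
$$
h_1=x_1^2+x_2^2-2x_3^2,\qquad h_2=z^{N+1},\qquad h_3=\bar z^{N+1}.
$$
Here $\langle h_1h_2h_3\rangle>0$, since the average of $h_1$ at fixed $|z|$ increases with $|z|$ and $\langle h_1\rangle=0$. Let $k_i$ be the degree of $h_i$. For $\{i,j,l\}=\{1,2,3\}$ put $m_i=k_i-1$ and $e_i=(k_j+k_l-k_i)/2$. Thus
$$
(m_i)=(1,N,N),\qquad(e_i)=(N,1,1),\qquad\Lambda:=m_1+m_2+m_3=n+1.
$$
The product $h_jh_l$ has a component $|x|^{2e_i}Z_i$ with $Z_i\in\mathcal{Y}_{k_i}$ and $\langle h_iZ_i\rangle=\langle h_1h_2h_3\rangle$. By \eqref{lap}, the corresponding component of $\frac12\nabla h_j\cdot\nabla h_l$ is $e_i\Lambda|x|^{2e_i-2}Z_i$. Since $m_i-m_j-m_l=1-2e_i$, the coefficient of $\epsilon_j\epsilon_l$ in $\psi_{m_j+m_l}$ has the $\mathcal{Y}_{k_i}$-component
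$$
-\frac{e_i\Lambda+2bm_jm_l}{2e_i-1}\,Z_i.
$$
The coefficient of $\epsilon_1\epsilon_2\epsilon_3$ in $\langle g_\Lambda\rangle$ is therefore $\langle h_1h_2h_3\rangle$ times
\begin{multline*}
-2N(N+1)\Lambda-6c\,m_1m_2m_3-\sum_i2bm_ie_i\Lambda\\
+\sum_i\big(e_i(e_i-1)\Lambda+2be_im_jm_l\big)-\sum_i2d_{k_i}\frac{e_i\Lambda+2bm_jm_l}{2e_i-1}.
\end{multline*}
In this order, the five terms come from the cubic term of \eqref{vol}, from $c\delta^3$, from the gradient term in $b\delta^2$, from \eqref{ext}, and from the quadratic form of Step 2. All other terms are constant multiples of some $h_i$ and have mean zero.

Insert $d_2=1-N^2+b$, $d_{N+1}=bN^2$, and the value of $c$ from \eqref{bc}. The sum becomes
$$
-\frac N{2N-1}\Big[(2N+1)(5N-1)+N(8N^2+20N-1)\,b+4N^2(6N-1)\,b^2\Big].
$$
The bracket is positive for $b\geq0$. For $n=4$ it equals $45+142b+176b^2$, which is positive for all real $b$. This is again a contradiction.
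\end{proof}

These computations lead to the main result. Recall the normalization $F'(1)=1$.

\begin{thm}\label{main}
For $n\geq2$ the following are equivalent.
\begin{itemize}
\item[(i)] $n=2$, and $F(s)=s-1$ or $F(s)=\frac12(s-1/s)$ near $s=1$.
\item[(ii)] For every $\rho_0\in\mathcal{V}$, no coefficient $p_j$ depends on $t$.
\item[(iii)] For every $\rho_0\in\mathcal{V}$, the solution $(v(t),\rho(t))$ is a convergent power series in $e^{-t}$ for large $t$.
\item[(iv)] The flow is linearizable: for each $j\geq1$ there is a $C^\infty$ map $\varphi_j$ from a neighborhood of $0$ in $\mathcal{V}$ to $E_j$ such that $D\varphi_j(0)=\pi_j$ and
$$
\varphi_j(\rho(t))=e^{-jt}\varphi_j(\rho_0)\quad\text{for all }t\geq0\text{ and all small }\rho_0.
$$
\end{itemize}
When these conditions hold, one can take $\varphi_j=a_j$. These coordinates are analytic on all of $\mathcal{V}$ and separate its points.
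\end{thm}
\begin{proof}
Lemma \ref{transfer} and Propositions \ref{suff}--\ref{high} show that (i) and (ii) are equivalent.

Assume (ii). The function $\rho(t+2\pi i)-\rho(t)$ is bounded and holomorphic on $T+\mathcal{D}$ for large $T$. By Lemma \ref{expansion} it is $O(e^{-Jt})$ on the real axis for every $J$, so it vanishes by Lemma \ref{PL}. Hence $\rho$ is a bounded holomorphic function of $q=e^{-t}$ in a punctured disk. It extends to $q=0$ with value $0$. Integrating $\dot v=\mathcal{B}(\rho)$ completes the proof of (iii). Conversely, (iii) implies (ii) because asymptotic expansions are unique.

The solution starting at $\rho(T)$ has the coefficients $e^{-jT}p_j(\cdot+T)$. Therefore $a_j(\rho(T))=e^{-jT}\pi_jp_j(T)$, and (ii) implies (iv) with $\varphi_j=a_j$.

Finally assume (iv), and suppose that $p_1,\dots,p_{j-1}$ never depend on $t$. Then $p_j=p_j(0)+t\pi_jf_j$. Taylor's formula gives
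$$
\varphi_j(\rho(t))=\sum_{i\leq j}c_ie^{-it}+te^{-jt}\pi_jf_j+o(e^{-jt})
$$
with constants $c_i$. So $\pi_jf_j=0$ for small $\rho_0$, and then on $\mathcal{V}$ by analyticity. Induction yields (ii).
\end{proof}

\section{Classification of Relaxing Droplets}
In this section $n=2$ and $F$ is one of the two laws of Theorem \ref{main}. A \emph{relaxing droplet} is a solution of \eqref{deq}, defined for all large $t$, that converges in $C^\infty$ to a disk. Two of them are identified if they agree for large $t$. Theorems \ref{stab} and \ref{main} apply to each from some time on.

To a relaxing droplet associate the series and the number
$$
W(\zeta)=\sum_{j\geq0}W_j\zeta^j,\qquad\gamma=\text{the coefficient of }e^{-3t}\text{ in }|\Omega(t)|/\pi.
$$
Here $W_0=v_\infty\in\mathbb{C}$. For $j\geq1$, $W_j$ is the coefficient of $q^jy^j$ in $w$, computed as in Proposition \ref{suff} after moving $v_\infty$ to the origin. The definition also applies to formal solutions.

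By \eqref{triang}, $W_j$ is a nonzero multiple of the coefficient of $z^{j+1}$ in $\alpha_j$, plus a polynomial in the earlier data. In the same way $\gamma$ corresponds to the constant term of $\alpha_3$. Real formal solutions are therefore in bijection with the pairs $(W,\gamma)\in\zeta\,\mathbb{C}[[\zeta]]\times\mathbb{R}$.

\begin{prop}\label{conv}
If the series $W$ of a real formal solution has positive radius of convergence, then $\psi$ converges for small $|q|$, uniformly in $|z|,|w|<2$.
\end{prop}
\begin{proof}
A shift of time by $T$ replaces $(W(\zeta),\gamma)$ with $(W(e^{-T}\zeta),e^{-3T}\gamma)$. So it can be assumed that $\gamma$ is small and that $W$ is holomorphic and small on $|\zeta|<5$.

Let $\mathcal{X}$ be the Banach space of all $\psi=\psi^0(q)+H(q,z)+K(q,w)$ whose three components are bounded and holomorphic for $|q|<1$, $|z|<2$, $|w|<2$, vanish at $q=0$, and satisfy $H(q,0)=K(q,0)=0$. A map $\mathcal{T}=(\mathcal{T}^0,\mathcal{T}^+,\mathcal{T}^-)$ with values in $\mathcal{X}$ will be constructed. It is holomorphic in small $\psi\in\mathcal{X}$ and in the parameters $W$, $\overline W$, $\gamma$. At the origin, both $\mathcal{T}$ and $D_\psi\mathcal{T}$ vanish. Moreover, $\mathcal{T}$ acts order by order on formal series and fixes the given formal solution.

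\emph{Step 1: the constant term.} For small $\psi$, the curve $\Psi=0$ is a graph $w\approx1/z$ near $|z|=1$. Integration along it defines
\begin{gather*}
\ell^{-1}=\frac1{\pi i}\oint\Big(\int_0^w\Psi(z,w')\,dw'\Big)dz,\qquad z_0=\frac1{2\pi i}\oint z\,\frac{d\nu}\nu,\\
S=\frac1{2\pi i}\oint w\,dz,\qquad S_1=\frac1{2\pi i}\oint\frac{2sF(\ell s)}Q\,dz.
\end{gather*}
These are holomorphic in $\psi$. By Green's formula, $\ell$ agrees with \eqref{formal} and $S$ is the area divided by $\pi$. To first order, $S=1+\psi^0$ and $S_1=-3\psi^0$. By \eqref{contact}, the formal solution satisfies $-q\partial_qS=S_1$, and hence
$$
\psi^0=\mathcal{T}^0\psi:=\gamma q^3+\mathcal{I}\big(S_1+3(S-1)\big)+(1+\psi^0-S).
$$
Here $\mathcal{I}q^j=q^j/(3-j)$ for $j\neq3$ and $\mathcal{I}q^3=0$. The operator $\mathcal{I}$ is bounded in the supremum norm, since $\mathcal{I}f(q)=-\int_0^1f(\tau q)\tau^{-4}\,d\tau$ when $f=O(q^4)$. Clearly $\mathcal{T}^0$ has no term linear in $\psi$.

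\emph{Step 2: solution of \eqref{weq}.} Use $\psi$ to define the coefficients $\ell$, $\mathsf a$, $\mathsf b$, and regard $w$ as the unknown. With $\mu=1/y$, the characteristic system is
$$
\dot q=-q,\qquad\dot\mu=-\ell(1+\mu\mathsf a)\mu,\qquad\dot w=-\mu\mathsf b.
$$
The functions $\ell-1$, $\mathsf a$, and $\mathsf b-1$ are $O(|q|\,\|\psi\|_{\mathcal{X}})$ for $|q|<1$, $|\mu|<\frac12$, $|w|<\frac74$. Trajectories that start in this set with $|w|<1$ therefore remain in it for all positive times, and $q$ and $\mu$ decay exponentially. The limits along trajectories
$$
I=\lim w,\qquad Z=\lim\frac q\mu=\frac q\mu\,E,\qquad E=\exp\int_0^\infty\big(\ell(1+\mu\mathsf a)-1\big)\,d\tau
$$
exist, and $I$ and $Z$ are first integrals. The functions $I$ and $E$ are holomorphic in the initial point and in $\psi$, and are uniformly close to $w-\mu$ and $1$.

Put $\zeta=q/\mu$. By Rouch\'e's theorem, the equation $I=W(Z)$ has exactly one solution $w$ close to $\mu$. It is holomorphic on $\{|\zeta|<4,\ |\mu|<\frac12,\ |\zeta\mu|<1\}$, solves \eqref{weq}, and equals $W(\zeta)$ at $\mu=0$. In particular it is defined for $2<|y|<4$ and for all $|q|<1$, so nothing is lost in the radius in $q$. Its coefficients $w_j$ are those determined by the recursion \eqref{wrec} and by the leading coefficients $W_j$. Applied to the formal solution, this construction therefore returns the series $w$ of Proposition \ref{suff}.

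\emph{Step 3: recovery of $H$ and $K$.} For the second law put $z=y$. For the first, \eqref{contact} gives $Dz=-y^2Dw$. Accordingly, for $w=\sum_kw^{(k)}(q)y^k$, put
$$
z=z_0-\sum_{k\neq-2}\frac k{k+2}\,w^{(k)}y^{k+2}.
$$
In both cases $z$ is $C^1$-close to $y$ on $|y|=3$. For $|\hat z|<2$ define
$$
(\mathcal{T}^+\psi)(q,\hat z)=\frac1{2\pi i}\oint_{|y|=3}\big(zw-1-K(q,w)\big)\Big(\frac1{z-\hat z}-\frac1z\Big)dz.
$$
For the formal solution the first factor equals $\psi^0+H(z)$, so $\mathcal{T}^+\psi=H$ by Cauchy's formula.

At $\psi=0$, $W=0$ the first factor vanishes. By \eqref{wrec}, the variation of $w$ with respect to $\psi$ at that point contains only negative powers of $y$. The variation of $z$ then contains no power above $y$, and that of the first factor contains no positive power. The integral annihilates such terms, so $D_\psi\mathcal{T}^+=0$ at the origin. The map $\mathcal{T}^-$ is defined by exchanging $z$ and $w$ and replacing each $W_j$ by $\overline{W_j}$.

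\emph{Step 4: conclusion.} The implicit function theorem yields a fixed point of $\mathcal{T}$ in $\mathcal{X}$. The coefficient of $q^j$ in $\mathcal{T}\psi$ depends on $\psi$ only through $\psi_1,\dots,\psi_j$. All inputs vanish at $q=0$, so $\psi_j$ can enter only through $D_\psi\mathcal{T}$ at the origin, which is zero. Hence $\mathcal{T}$ has only one formal fixed point, and the formal solution is the Taylor series of the fixed point in $\mathcal{X}$.
\end{proof}

\begin{thm}\label{class}
Let $n=2$ and $F(s)=s-1$ or $F(s)=\frac12(s-1/s)$. The map
$$
\Omega(\cdot)\longmapsto(W,\gamma)
$$
is a bijection from the set of relaxing droplets onto $\mathbb{C}\{\zeta\}\times\mathbb{R}$, where $\mathbb{C}\{\zeta\}$ is the space of all convergent power series. The shifted droplet $\Omega(\cdot+T)$ corresponds to $\big(W(e^{-T}\zeta),e^{-3T}\gamma\big)$.
\end{thm}
\begin{proof}
By translation invariance it can be assumed that $W_0=0$. Theorem \ref{main} gives $\|p_j\|+|v_j|\leq C^j$, and $p_j$ has degree at most $2j$. So $z$ and $w$ are holomorphic functions of $(q,e^{i\theta})$ near $\{0\}\times\mathbb{S}$, where $\theta$ is the angle on $\mathbb{S}$. The same holds for $\nu$, because $\nu^2=-\partial_\theta z/\partial_\theta w$. By the inverse function theorem, $w$ is holomorphic in $(q,y)$ near $\{0\}\times\mathbb{S}$. Cauchy's estimates now show that $W$ converges.

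The pair $(W,\gamma)$ determines the formal solution, and hence the droplet by Theorem \ref{main}(iii). Conversely, let $(W,\gamma)$ be given with $W$ convergent. Its real formal solution converges by Proposition \ref{conv}. For large $t$ the sum solves \eqref{formal}, and so defines a relaxing droplet. The formula for the shift is immediate from the definitions.
\end{proof}

\begin{rems}
{\bf(a)} The laws $s^2-1$ and $s^3-1$ are not linearizable. For these, and whenever condition (i) of Theorem \ref{main} fails, powers of $t$ occur in \eqref{series} for an open dense set of data in $\mathcal{V}$. This is because the coefficients are analytic in $\rho_0$.\\
{\bf(b)} It is not decided here whether the expansions that contain powers of $t$ converge. By Theorem \ref{stab} they determine the solution in any case.
\end{rems}

\begin{thebibliography}{99}
\bibitem{A90} S.~B. Angenent, Nonlinear analytic semiflows, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 115 (1990).
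\bibitem{EG15} J. Escher and P. Guidotti, Local well-posedness for a quasi-stationary droplet model, \emph{Calc. Var. Partial Differential Equations} 54 (2015).
\bibitem{F18} W.~M. Feldman, Stability of Serrin's problem and dynamic stability of a model for contact angle motion, \emph{SIAM J. Math. Anal.} 50 (2018); arXiv:1707.06949.
\bibitem{FK14} W.~M. Feldman and I.~C. Kim, Dynamic stability of equilibrium capillary drops, \emph{Arch. Ration. Mech. Anal.} 211 (2014); arXiv:1212.3625.
\bibitem{FHS} C. Foias, L. Hoang, and J.-C. Saut, Navier and Stokes meet Poincar\'e and Dulac, arXiv:1711.07184.
\bibitem{FS87} C. Foias and J.-C. Saut, Linearization and normal form of the Navier--Stokes equations with potential forces, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 4 (1987).
\bibitem{Gr78} H.~P. Greenspan, On the motion of a small viscous droplet that wets a surface, \emph{J. Fluid Mech.} 84 (1978).
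\bibitem{G15} P. Guidotti, Equilibria and their stability for a viscous droplet model, \emph{Nonlinearity} 28 (2015); arXiv:1309.7531.
\bibitem{I91} Yu.~S. Il'yashenko, \emph{Finiteness Theorems for Limit Cycles}, American Mathematical Society, 1991.
\bibitem{Se71} J. Serrin, A symmetry problem in potential theory, \emph{Arch. Ration. Mech. Anal.} 43 (1971).
\bibitem{St} N. Strehlke, A unique continuation property for the level set equation, arXiv:1806.00389.
\bibitem{T83} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.
\end{thebibliography}

\end{document}
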